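\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[bookmarksnumbered]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\jcal}{\mathcal{J}}
\newcommand{\spec}{O(n)\mathcal{IS}}
\newcommand{\poly}{\text{--poly--}}
\newcommand{\homog}{\text{--homog--}}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\nat}{Nat}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

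\title{A Direct Proof of the Classification of\\ Homogeneous Functors in Orthogonal Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Barnes and Oman classified the $n$--homogeneous functors of orthogonal calculus by a zig-zag of Quillen equivalences ending in spectra with an $O(n)$--action. We give a simpler proof. On a cell complex, the unit of the differentiation adjunction is a composite of $n$ maps, each of which is highly connected by the Blakers--Massey theorem. This observation replaces the two calculations of Weiss on which the earlier proof rests.
\end{abstract}

\section{Introduction}

Orthogonal calculus, due to Weiss \cite{W95}, studies a functor $E$ from inner product spaces to based spaces through a tower of polynomial approximations $T_nE$. The layers of the tower are the $n$--homogeneous functors, and each of them is determined by a spectrum with an $O(n)$--action \cite[Theorem 7.3]{W95}. Barnes and Oman \cite{BO} strengthened this classification to a zig-zag of Quillen equivalences
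\[
\xymatrix@C+1.3cm{
n\homog\ecal_0 \ar@<-1ex>[r]_-{R\,=\,\ind_0^n\varepsilon^*} &
O(n)\ecal_n^\pi \ar@<-1ex>[l]_-{L\,=\,\res_0^n/O(n)} \ar@<1ex>[r]^-{(-)\wedge_{\jcal_n}\jcal_1} &
\spec \ar@<1ex>[l]^-{\alpha_n^*}
}
\]
in which the cofibrant--fibrant objects on the left are the cofibrant $n$--homogeneous functors. We give a simpler proof of this result, for the same model categories and the same functors.

The difficulty lies in showing that the derived unit $X\to RT_nLX$ is a weak equivalence. The proof in \cite{BO} first replaces $X$ by a spectrum. It then uses \cite[Example 6.4]{W95} to identify $T_nLX$ with the infinite loop space of a homotopy orbit spectrum, and \cite[Example 5.7]{W95} to differentiate the result. A separate sequence of lemmas from \cite[Sections 4 and 5]{W95} is needed to show that $R$ is a Quillen functor at all. Taggart \cite{T} develops the corresponding zig-zag for unitary calculus. More recently, Barnes, K\k{e}dziorek and Taggart \cite{BKT} found a Morita theoretic proof for functors with values in spectra. It also uses Example 5.7, and a delooping theorem would be needed to extend it to spaces. Stability of the layers has been obtained by Anel, Biedermann, Finster and Joyal \cite{ABFJ} from their theory of completion towers of $\infty$--topoi.

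Our approach is to estimate the connectivity of the unit itself. Say that a map has order $r$ if its connectivity at $V$ is at least $r\dim V$ minus a constant. Maps of order $n+1$ are weak equivalences on both sides of the adjunction $(L,R)$. For a cell complex $X$, the orbit spaces $X/O(n-i)$ interpolate between $X$ and $LX$, and they break the unit $X\to RLX$ into $n$ steps. Each step compares the first term of a cofibre sequence with a homotopy fibre, so it has order $n+1$ by the Blakers--Massey theorem. One more step of the same kind shows that $LX\to T_nLX$ has order $n+1$. Hence we never need a formula for $T_nLX$, and we use neither infinite loop spaces nor the comparison with spectra. That comparison, and the fact that $R$ is a Quillen functor, both follow from the connectivity of Stiefel manifolds.

Several of the ingredients are due to Weiss. The passage through the groups $O(n-i)$ is an unstable form of the induction in \cite[Example 5.7]{W95}, and connectivity arguments also underlie \cite[Example 6.4]{W95}. Lemma \ref{lem:half} is \cite[Propositions 1.2 and 2.2]{W95}, and Lemma \ref{lem:tau} is essentially \cite[Lemma e.3]{W98}. We prove both. For the second we use a Schubert cell decomposition in place of Weiss's homotopy colimit over a topological poset. The notion of order is modelled on Goodwillie's agreement to order $n$ \cite{G03}. Our contribution is to apply these ideas directly to the unit. From orthogonal calculus we assume only the existence of the polynomial approximations and of the model structures, without which the theorem cannot be stated.

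\subsubsection*{Organisation}
Section \ref{sec:cats} recalls the categories and functors in the zig-zag. In sections \ref{sec:diff} and \ref{sec:poly} we see how differentiation and polynomial approximation affect connectivity. The comparison with spectra is in section \ref{sec:spectra}. Section \ref{sec:unit} contains the estimate for the unit, and we deduce the classification in section \ref{sec:class}.

\section{The categories and their model structures}\label{sec:cats}

This section consists of definitions, which we take from \cite{BO}. Spaces are compactly generated and weak Hausdorff, and `contractible' means weakly contractible. We write $|V|$ for the dimension of an inner product space $V$, and $nV$ for $\rr^n\otimes V$. We fix $n\geqslant1$; for $n=0$ see Remark \ref{rmk:zero}.

Let $\mor(V,W)$ be the space of linear isometries $V\to W$. For $i\geqslant0$, let $\gamma_i(V,W)$ be the vector bundle over it whose points are the pairs $(f,x)$, where $x$ is a linear map from $\rr^i$ to the orthogonal complement $W-fV$. The Thom spaces $\mor_i(V,W)$ of these bundles are the morphism spaces of a category $\jcal_i$, with composition $(g,y)(f,x)=(gf,y+gx)$. Let $\ecal_i$ be the category of based continuous functors from $\jcal_i$ to based spaces. Thus $\ecal_1$ is the category of orthogonal spectra. The fibre over the inclusion $V\to W\oplus V$ is a sphere $S^{iW}\subset\mor_i(V,W\oplus V)$. It provides structure maps $\sigma$ for each $X\in\ecal_i$, and maps $\lambda$ which represent them:
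\[
\sigma\colon S^{iW}\wedge X(V)\to X(W\oplus V),\qquad
\lambda_{V,W}\colon S^{iW}\wedge\mor_i(W\oplus V,-)\to\mor_i(V,-).
\]
For $i\leqslant j$, restriction along $\jcal_i\subset\jcal_j$ is a functor $\res_i^j\colon\ecal_j\to\ecal_i$. Its right adjoint is given by $\ind_i^jY(V)=\nat_{\ecal_i}(\mor_j(V,-),Y)$.

The group $O(n)$ acts on $\mor_n(V,W)$ through $\rr^n$. An object of $O(n)\ecal_n$ is an object $X$ of $\ecal_n$ with an $O(n)$--action on each $X(V)$, such that the maps $\mor_n(V,W)\wedge X(V)\to X(W)$ are equivariant. The functor $LX=(\res_0^nX)/O(n)$ has a right adjoint $R=\ind_0^n\varepsilon^*$. After forgetting the action, $RE$ is $\ind_0^nE$, and the unit $X\to RLX$ is adjoint to the quotient map $\res_0^nX\to LX$.

Let $\spec$ be the category of $O(n)$--objects in $\ecal_1$. The functor $\alpha_n\colon\jcal_n\to\jcal_1$ sends $V$ to $nV$ and $(f,x)$ to $(\rr^n\otimes f,x)$. It induces $\alpha_n^*\colon\spec\to O(n)\ecal_n$, where $O(n)$ acts on $(\alpha_n^*Y)(V)=Y(nV)$ through both $Y$ and $nV$. The left adjoint of $\alpha_n^*$ is written $(-)\wedge_{\jcal_n}\jcal_1$.

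For $k\geqslant0$, let $S\gamma_{k+1}$ be the unit sphere bundle of $\gamma_{k+1}$. The projections
\[
p_V\colon S\gamma_{k+1}(V,-)_+\longrightarrow\mor_0(V,-)
\]
induce a map $\rho\colon E\to\tau_kE$ for each $E\in\ecal_0$, where $\tau_kE(V)=\nat_{\ecal_0}(S\gamma_{k+1}(V,-)_+,E)$. The mapping cone of $p_V$ is $\mor_{k+1}(V,-)$, so there is a homotopy fibre sequence
\begin{equation}\label{eq:fib}
\ind_0^{k+1}E\longrightarrow E\overset{\rho}{\longrightarrow}\tau_kE.
\end{equation}

\begin{definition}
A functor $E\in\ecal_0$ is \textbf{$k$--polynomial} if $\rho$ is an objectwise weak equivalence. Let $T_kE$ be the homotopy colimit of the maps $\tau_k^s\rho\colon\tau_k^sE\to\tau_k^{s+1}E$ for $s\geqslant0$, and let $\eta\colon E\to T_kE$ be the inclusion. An $n$--polynomial functor $E$ is \textbf{$n$--homogeneous} if $T_{n-1}E$ is objectwise contractible.
\end{definition}

Weiss's approximation theorem (\cite[Theorem 6.3]{W95} and \cite{W98}) states that $T_kE$ is $k$--polynomial, that $T_k\eta$ is an objectwise weak equivalence, and that $\eta$ is one when $E$ is $k$--polynomial. Its proof does not involve homogeneous functors. From this theorem and general localisation theory, \cite[Sections 6--8]{BO} constructs the following model categories.

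\begin{itemize}
\item The projective structure on $\ecal_0$ has objectwise weak equivalences and fibrations. Its left Bousfield localisation at the maps $p_V$ is $k\poly\ecal_0$. The fibrant objects of the latter are the $k$--polynomial functors. Its weak equivalences are the \textbf{$T_k$--equivalences}, those $f$ for which $T_kf$ is an objectwise weak equivalence.
\item The right Bousfield localisation of $n\poly\ecal_0$ at the objects $\mor_n(V,-)$ is $n\homog\ecal_0$. It has the same fibrations, and $f$ is a weak equivalence when $\ind_0^nT_nf$ is an objectwise weak equivalence.
\item The level structure on $O(n)\ecal_n$ has weak equivalences and fibrations defined on the underlying spaces. Its cofibrant objects are the retracts of cell complexes with cells $O(n)_+\wedge\mor_n(U,-)\wedge D^d_+$. The $n$--stable structure $O(n)\ecal_n^\pi$ is the left Bousfield localisation whose fibrant objects are the \textbf{$n\Omega$--spectra}, those $X$ for which all the maps $X(V)\to\Omega^{nW}X(W\oplus V)$ are weak equivalences. Its weak equivalences are the maps inducing isomorphisms on the groups $n\pi_sX=\colim_q\pi_{nq+s}X(\rr^q)$ for all $s\in\mathbb{Z}$.
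\item The weak equivalences and fibrations of $\spec$ are the stable equivalences and stable fibrations of the underlying orthogonal spectra.
\end{itemize}

We need three general facts about a Quillen pair $F\colon\mathcal M\rightleftarrows\mathcal N\colon G$. The first two are from \cite[Theorem 3.1.6 and Proposition 3.3.18]{Hir}, and the third is \cite[Corollary 1.3.16]{Hov}.
\begin{enumerate}
\item[(Q1)] The pair passes to a left Bousfield localisation of $\mathcal M$ if $G$ takes fibrant objects to local objects.
\item[(Q2)] It passes to a right Bousfield localisation of $\mathcal N$ if $G$ takes the new weak equivalences between fibrant objects to weak equivalences.
\item[(Q3)] It is a Quillen equivalence if $G$ reflects weak equivalences between fibrant objects and the derived unit is a weak equivalence on cofibrant objects.
\end{enumerate}

\section{Differentiation and connectivity}\label{sec:diff}

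All our estimates concern the rate at which connectivity grows with dimension. As usual, a map is $s$--connected if all its homotopy fibres are $(s-1)$--connected, and this is no condition when $s<0$.

\begin{definition}
A family of based maps $f(V)$, indexed by inner product spaces, has \textbf{order $r$} if there is a constant $c$ such that $f(V)$ is $(r|V|-c)$--connected for all $V$. A family of based spaces $E(V)$ has order $r$ if the maps $*\to E(V)$ do.
\end{definition}

Since $c$ may be increased, it is enough to check this when $|V|$ is large. Maps of order $r$ have the two-out-of-three property, and they are preserved by taking loop spaces and homotopy fibres. Recall also that homotopy colimits, including homotopy orbits, preserve $s$--connected maps. Directly from the definitions, \emph{a map of order $n+1$ in $O(n)\ecal_n$ is an $n\pi_*$--isomorphism}.

\begin{lemma}\label{lem:bm}
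Let $A(V)\to B(V)$ be maps of cofibrant based spaces with mapping cones $C(V)$. If $A$ and $B$ have order $n$, then for each $i\geqslant0$ the canonical maps
\[
A(V)\longrightarrow\hofib\big(B(V)\to\Omega^i\Sigma^iC(V)\big)
\]
have order $n+1$.
\end{lemma}
\begin{proof}
Suppose that $A(V)$ and $B(V)$ are $(s-1)$--connected, with $s\geqslant2$. Then so is $C(V)$. The map $A(V)\to\hofib(B(V)\to C(V))$ is $(2s-2)$--connected by the Blakers--Massey theorem, and $C(V)\to\Omega^i\Sigma^iC(V)$ is $(2s-1)$--connected by the Freudenthal theorem \cite[Theorem 4.23 and Corollary 4.24]{Hat}. So the maps have order $2n\geqslant n+1$.
\end{proof}

Next we describe a single differentiation. Let $H\subset S^{i+1}$ be the one-point compactification of $\rr^i\times[0,\infty)$. It is the cone on $S^i$.

\begin{lemma}\label{lem:half}
For $Y\in\ecal_i$, the space $\ind_i^{i+1}Y(V)$ consists of the pairs $(y,\phi)$, where $y\in Y(V)$ and $\phi\colon H\to Y(\rr\oplus V)$ is a based map extending $\sigma(-,y)$. That is,
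\[
\ind_i^{i+1}Y(V)=\hofib\big(Y(V)\to\Omega^iY(\rr\oplus V)\big).
\]
The adjoint of a map $q\colon\res_i^{i+1}Z\to Y$ sends $z\in Z(V)$ to $(qz,\,q\sigma(-,z)|_H)$.
\end{lemma}
\begin{proof}
Composition in $\jcal_{i+1}$ gives a commutative square in $\ecal_i$:
\[
\xymatrix@R-0.2cm{
S^i\wedge\mor_i(\rr\oplus V,-)\ar[r]\ar[d]&\mor_i(V,-)\ar[d]\\
H\wedge\mor_i(\rr\oplus V,-)\ar[r]&\mor_{i+1}(V,-)
}
\]
A point $(f,x)$ of $\mor_{i+1}(V,W)$ lies outside $\mor_i(V,W)$ exactly when $xe_{i+1}\neq0$. In that case we can write uniquely
\[
xe_{i+1}=tu,\qquad xe_a=ye_a+w_au\quad(a\leqslant i),
\]
with $t>0$, $u$ a unit vector and each $ye_a$ orthogonal to $u$. So $(f,x)$ has the unique preimage $(w,t)\wedge(u\oplus f,y)$ in the lower left corner. The spaces are compact Hausdorff, hence the square is a pushout. Apply $\nat_{\ecal_i}(-,Y)$ and the Yoneda lemma.
\end{proof}

Right adjoints compose, so $\ind_i^j=\ind_{j-1}^j\circ\dots\circ\ind_i^{i+1}$, and we have the following.

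\begin{corollary}\label{cor:ind}
The functors $\ind_i^j$ preserve maps of order $r$.
\end{corollary}

\section{Polynomial approximation and connectivity}\label{sec:poly}

To control $\tau_k$ we divide the sphere bundle into cells, according to row echelon form. This is a variant of the Schubert decomposition of a Grassmannian.

\begin{lemma}\label{lem:cells}
For $m\geqslant1$, the functor $S\gamma_m(V,-)_+$ is a finite cell complex in $\ecal_0$. Each cell has the form $\mor_0(\rr^j\oplus V,-)\wedge D^d_+$ with $1\leqslant j\leqslant m$ and $d\leqslant mj-1$. On each cell, $p_V$ is independent of the coordinate in $D^d$.
\end{lemma}
\begin{proof}
Let $I=\{t_1<\dots<t_j\}$ be a non-empty subset of $\{1,\dots,m\}$. Let $D_I$ be the space of $j\times m$ matrices $M$ of Euclidean norm one such that $M_{at}=0$ for $t<t_a$ and $M_{at_a}\geqslant0$. This is a closed disc of dimension $d(I)=\sum_a(m-t_a+1)-1\leqslant mj-1$. Its interior is the set where every $M_{at_a}$ is positive. Define, naturally in $W$,
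\[
\chi_I\colon\mor(\rr^j\oplus V,W)\times D_I\longrightarrow S\gamma_m(V,W),\qquad(g\oplus f,M)\longmapsto(f,gM).
\]
Given $(f,x)$, apply the Gram--Schmidt process to $xe_1,\dots,xe_m$, skipping each vector which depends on the earlier ones. This shows that $(f,x)=\chi_I(g\oplus f,M)$ for exactly one $I$, one $g$ and one interior point $M$. The number $\sum_{s=1}^m\rank(M|_{\rr^s})$ equals $d(I)+1$ in the interior of $D_I$, and is smaller on the boundary. So $\chi_I$ takes the boundary into cells of lower dimension. All these spaces are compact Hausdorff, so the maps $\chi_I$, in order of dimension, give a cell structure.
\end{proof}

The mapping cone $\mor_m(V,-)$ of $p_V$ is therefore a finite cell complex too. It follows that $\tau_{m-1}$ and $\ind_0^m$ preserve objectwise weak equivalences, objectwise fibrations, homotopy fibres and sequential homotopy colimits. Their values at $V$ depend only on values in dimensions at most $|V|+m$.

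We will also use the cells in the following way. Let $f\colon E\to F$ be an objectwise fibration and let $\phi\in\tau_kF(V)$. The fibre of $\tau_kf(V)$ over $\phi$ is the space of lifts of $\phi$ to $E$. Lifting one cell at a time presents it as the top of a finite tower of fibrations over a point. For a cell of type $(j,d)$, each fibre of the corresponding fibration is a space of lifts of a map $D^d\to F(\rr^j\oplus V)$, with prescribed boundary values. It is $(s-d)$--connected if the fibres of $f$ over the image of this disc are $s$--connected.

\begin{lemma}\label{lem:tau}
The functor $\tau_k$ preserves maps of order $r$. If $f(V)$ is $((k+1)|V|-c)$--connected for all $V$, then $\tau_kf(V)$ is $((k+1)|V|-c+1)$--connected for all $V$.
\end{lemma}
\begin{proof}
We may assume that $f$ is an objectwise fibration. Suppose that $f(V)$ is $(r|V|-c)$--connected for all $V$. By the tower above, the connectivity of $\tau_kf(V)$ is at least the minimum over $1\leqslant j\leqslant k+1$ of
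\[
r(|V|+j)-c-\big((k+1)j-1\big).
\]
This gives both statements.
\end{proof}

\begin{corollary}\label{cor:order}
A map of order $k+1$ in $\ecal_0$ is a $T_k$--equivalence. If $\rho\colon E\to\tau_kE$ has order $k+1$, then so does $\eta\colon E\to T_kE$.
\end{corollary}
\begin{proof}
If $f$ has order $k+1$, the connectivity of $\tau_k^sf(V)$ tends to infinity with $s$. If $\rho$ has order $k+1$, then all the maps $\tau_k^s\rho$ have order $k+1$ with the same constant.
\end{proof}

\section{Cell complexes and the comparison with spectra}\label{sec:spectra}

We now apply the notion of order to cell complexes in $O(n)\ecal_n$, beginning with a single cell. The next lemma is a version of the usual estimate for orthogonal spectra, compare \cite{MMSS} and \cite[Section 7]{BO}.

\begin{lemma}\label{lem:thom}
Fix $U$ and $W$. As $V$ varies, the spaces $\mor_n(U,V)$ have order $n$, and the following maps have order $n+1$:
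\begin{align*}
\sigma&\colon S^n\wedge\mor_n(U,V)\to\mor_n(U,\rr\oplus V),\\
\lambda_{U,W}&\colon S^{nW}\wedge\mor_n(W\oplus U,V)\to\mor_n(U,V),\\
\alpha_n&\colon\mor_n(U,V)\to\mor_1(nU,nV).
\end{align*}
\end{lemma}
\begin{proof}
Let $s=|V|-|U|>0$. The Stiefel manifold $\mor(U,V)$ is $(s-1)$--connected and $\gamma_n(U,V)$ has rank $ns$. So, up to homotopy, $\mor_n(U,V)$ is obtained from any one fibre $S^{ns}$ by attaching cells of dimension at least $(n+1)s$. Hence these spaces have order $n$, and the inclusion of a fibre has order $n+1$. Likewise the inclusion of a fibre into $\mor_1(nU,nV)$ has order $2n\geqslant n+1$. Each of the three maps restricts to a homeomorphism between fibres, so we conclude by two-out-of-three.
\end{proof}

\begin{definition}
A cell complex in $O(n)\ecal_n$ is \textbf{bounded} if there is an $m$ such that all its cells $O(n)_+\wedge\mor_n(U,-)\wedge D^d_+$ have $|U|\leqslant m$.
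\end{definition}

Note that $\mor_n(U,V)$ is a point when $|U|>|V|$. So in any cell complex $X$, the cells with $|U|\leqslant m$ form a bounded subcomplex $X^m$, and $X^m(V)=X(V)$ whenever $|V|\leqslant m$.

For an $O(n)$--space $A$, the diagonal action on $O(n)_+\wedge A$ is isomorphic to the action on the first factor alone. Hence, for a cell complex $X$, the spaces $X(V)$ and $S^n\wedge X(V)$ are built from free $O(n)$--cells. Their orbit spaces under any closed subgroup are therefore cofibrant, and are weakly equivalent to the homotopy orbit spaces.

\begin{lemma}\label{lem:bounded}
A bounded cell complex $X$ has order $n$. The maps
\[
\sigma\colon S^n\wedge X(V)\to X(\rr\oplus V)\qquad\text{and}\qquad
X(V)\to\alpha_n^*(X\wedge_{\jcal_n}\jcal_1)(V)
\]
have order $n+1$.
\end{lemma}
\begin{proof}
First let $X=O(n)_+\wedge\mor_n(U,-)$. Since $(\alpha_n^*Y)(U)=Y(nU)$, the left adjoint takes $X$ to $O(n)_+\wedge\mor_1(nU,-)$. After untwisting the actions, the unit is $O(n)_+\wedge\alpha_n$. So the claims hold by Lemma \ref{lem:thom}, and one constant serves for all $|U|\leqslant m$.

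For fixed $V$, the spaces in the statement are functors of $X$ which preserve colimits and smash products with spaces. They take the generators to cofibrant spaces, so they take cell attachments to homotopy pushouts. The estimates thus pass to any complex with cells in this range, with the same constant.
\end{proof}

\begin{theorem}\label{thm:spectra}
The adjunction
\[
(-)\wedge_{\jcal_n}\jcal_1:O(n)\ecal_n^\pi\rightleftarrows\spec:\alpha_n^*
\]
is a Quillen equivalence.
\end{theorem}
\begin{proof}
The functor $\alpha_n^*$ preserves level fibrations and level equivalences, and takes $\Omega$--spectra to $n\Omega$--spectra. So it is a right Quillen functor by (Q1). By cofinality $n\pi_*(\alpha_n^*Y)=\pi_*Y$, so it preserves and reflects all weak equivalences. By (Q3) it remains to see that the unit is an $n\pi_*$--isomorphism on every cell complex $X$. This holds for each $X^m$ by Lemma \ref{lem:bounded}. It follows for $X$, since stable homotopy groups commute with sequential colimits along cofibrations.
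\end{proof}

\section{The unit of the differentiation adjunction}\label{sec:unit}

In this section we check that $(L,R)$ is a Quillen pair, and then make our main estimate.

\begin{lemma}\label{lem:quillen}
The adjunction $L:O(n)\ecal_n^\pi\rightleftarrows n\homog\ecal_0:R$ is a Quillen pair, and $R$ reflects weak equivalences between fibrant objects.
\end{lemma}
\begin{proof}
By section \ref{sec:poly}, $R$ preserves objectwise fibrations and weak equivalences. So we have a Quillen pair between the level structure and $n\poly\ecal_0$. The adjoint structure maps of $RE$ are the maps $\nat_{\ecal_0}(\lambda_{V,W},E)$. By Lemma \ref{lem:thom} and Corollary \ref{cor:order}, $\lambda_{V,W}$ is a $T_n$--equivalence, and its source and target are cofibrant in $\ecal_0$. Hence $RE$ is an $n\Omega$--spectrum when $E$ is $n$--polynomial, and (Q1) applies.

A map $f$ between $n$--polynomial functors is a weak equivalence of $n\homog\ecal_0$ exactly when $Rf$ is a level equivalence. As $Rf$ is a map of $n\Omega$--spectra, this holds exactly when $Rf$ is a weak equivalence of $O(n)\ecal_n^\pi$. This gives the last claim and allows us to apply (Q2).
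\end{proof}

Let $X$ be a cell complex in $O(n)\ecal_n$. For $0\leqslant i\leqslant n$, let $O(n-i)$ be the subgroup of $O(n)$ which fixes $\rr^i$ pointwise. It acts trivially on $\jcal_i\subset\jcal_n$, so we may define
\[
X_i=(\res_i^nX)/O(n-i)\in\ecal_i.
\]
Thus $X_0=LX$ and $X_n=X$. We also put $X_{n+1}=*\in\ecal_{n+1}$. For $0\leqslant i\leqslant n$ there is an evident map $\res_i^{i+1}X_{i+1}\to X_i$, and we write
\[
u_i\colon X_{i+1}\longrightarrow\ind_i^{i+1}X_i
\]
for its adjoint.

\begin{proposition}\label{prop:step}
If $X$ is bounded, then $u_i$ has order $n+1$ for $0\leqslant i\leqslant n$.
\end{proposition}
\begin{proof}
Write $G=O(n-i)$ and let $C(V)$ be the mapping cone of $X_{i+1}(V)\to X_i(V)$. For $i<n$, the group $G$ acts transitively on the unit sphere of $\rr^{n-i}$, and the stabiliser of $e_{i+1}$ is $O(n-i-1)$. So the representation sphere $S^{n-i}$ is the mapping cone of $G/O(n-i-1)_+\to S^0$. Smashing with $S^i\wedge X(V)$ and taking orbits gives a homeomorphism
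\[
\Sigma^iC(V)\cong(S^n\wedge X(V))/G,
\]
under which the cone coordinate $t\in[0,\infty]$ corresponds to the vector $te_{i+1}$. The same homeomorphism holds for $i=n$, when $G$ is trivial and $C(V)=X(V)$.

Passing to orbits, the structure map of $X$ therefore gives
\[
\bar\sigma\colon\Sigma^iC(V)\longrightarrow X_i(\rr\oplus V).
\]
These orbit spaces are homotopy orbit spaces. So by Lemma \ref{lem:bounded}, the map $\bar\sigma$ has order $n+1$, while $X_i$ and $X_{i+1}$ have order $n$.

For $i<n$, Lemma \ref{lem:half} says that $u_i$ sends the class of $x\in X(V)$ to the pair consisting of $[x]$ and the map $(w,t)\mapsto[\sigma(w+te_{i+1},x)]$. Thus $u_i(V)$ is the composite
\[
X_{i+1}(V)\longrightarrow\hofib\big(X_i(V)\to\Omega^i\Sigma^iC(V)\big)
\overset{\bar\sigma_*}{\longrightarrow}\hofib\big(X_i(V)\to\Omega^iX_i(\rr\oplus V)\big),
\]
where the first map is the canonical one. This is trivially true for $i=n$ as well. The first map has order $n+1$ by Lemma \ref{lem:bm}, and the second because $\bar\sigma$ does.
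\end{proof}

\begin{corollary}\label{cor:unit}
If $X$ is bounded, then the composite $X\to RLX\to RT_nLX$ has order $n+1$.
\end{corollary}
\begin{proof}
For $j\leqslant n+1$, the adjoint of $\res_0^jX_j\to X_0$ is the composite
\[
X_j\longrightarrow\ind_{j-1}^jX_{j-1}\longrightarrow\ind_{j-2}^jX_{j-2}\longrightarrow\cdots\longrightarrow\ind_0^jX_0
\]
of the maps $\ind_{i+1}^ju_i$. It has order $n+1$ by Proposition \ref{prop:step} and Corollary \ref{cor:ind}. For $j=n$ this composite is the unit $X\to RLX$.

For $j=n+1$ we learn that $\ind_0^{n+1}LX$ has order $n+1$. By \eqref{eq:fib} this is the homotopy fibre of $\rho\colon LX\to\tau_nLX$ over the basepoint. Since $LX$ has order $n$, so does $\tau_nLX$ by Lemma \ref{lem:tau}. In particular $\tau_nLX(V)$ is connected for large $|V|$. So $\rho$ has order $n+1$. By Corollaries \ref{cor:order} and \ref{cor:ind}, so do $\eta\colon LX\to T_nLX$ and $R\eta$.
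\end{proof}

\section{The classification of homogeneous functors}\label{sec:class}

We can now prove the main theorem, which is \cite[Theorem 10.1]{BO}.

\begin{theorem}\label{thm:main}
The adjunction
\[
\res_0^n/O(n):O(n)\ecal_n^\pi\rightleftarrows n\homog\ecal_0:\ind_0^n\varepsilon^*
\]
is a Quillen equivalence.
\end{theorem}
\begin{proof}
The map $\eta\colon LX\to T_nLX$ is a weak equivalence to a fibrant object. By Lemma \ref{lem:quillen} and (Q3), we must show that $X\to RT_nLX$ is an $n\pi_*$--isomorphism for cofibrant $X$. By passing to retracts we may assume that $X$ is a cell complex. The claim holds for each bounded subcomplex $X^m$ by Corollary \ref{cor:unit}.

For fixed $s$ and $V$, the space $R\tau_n^sLX(V)$ depends only on the values of $X$ in dimensions at most $|V|+n+s(n+1)$. It is therefore unchanged when we replace $X$ by $X^m$ with $m$ large. As $R$ preserves sequential homotopy colimits,
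\[
\colim_m\pi_*RT_nLX^m(V)=\colim_s\colim_m\pi_*R\tau_n^sLX^m(V)=\pi_*RT_nLX(V).
\]
Also $X^m(V)=X(V)$ for large $m$. So on $n\pi_*$ the map for $X$ is the colimit of the maps for $X^m$, and is an isomorphism.
\end{proof}

To read this as a classification of homogeneous functors, we must identify the cofibrant--fibrant objects. The first half of the proof below follows \cite[Proposition 6.9]{BO}. In the second half, the cells of Lemma \ref{lem:cells} take the place of \cite[Proposition 5.10 and Lemma 5.14]{W95}.

\begin{proposition}\label{prop:homog}
An object of $n\homog\ecal_0$ is cofibrant and fibrant if and only if it is $n$--homogeneous and cofibrant in the projective structure.
\end{proposition}
\begin{proof}
Let $A$ be cofibrant and fibrant. Then it is projectively cofibrant and $n$--polynomial. Put $Z=T_{n-1}A$. The sphere bundle projections $S\gamma_{n+1}(V,-)_+\to\mor_0(V,-)$ have order $n+1$, so they are $T_{n-1}$--equivalences by Corollary \ref{cor:order}. Hence $Z$ is $n$--polynomial. By \eqref{eq:fib}, $\ind_0^nZ$ is objectwise contractible, so $Z\to*$ is a weak equivalence of fibrant objects in $n\homog\ecal_0$. It follows that $\eta\colon A\to Z$ is null-homotopic. But $\eta$ is a $T_{n-1}$--equivalence, so $Z$ is objectwise contractible.

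Conversely, let $B$ be $n$--homogeneous and projectively cofibrant. Choose an acyclic fibration $f\colon A\to B$ in $n\homog\ecal_0$ with $A$ cofibrant. Then $A$ is $n$--homogeneous by the above, $f$ is an objectwise fibration, and $\ind_0^nf$ is an objectwise weak equivalence. We show that every fibre of every $f(V)$ is contractible. Then $f$ has a section, and $B$ is cofibrant because it is a retract of $A$.

Let $D$ be the fibre of $f$ over the basepoint. Both $\ind_0^nD$ and $T_{n-1}D$ are objectwise contractible. By \eqref{eq:fib}, the map $\rho\colon D\to\tau_{n-1}D$ has contractible homotopy fibre over the basepoint. So do the maps $\tau_{n-1}^s\rho$, their finite composites, and hence $\eta\colon D\to T_{n-1}D$. Thus $D$ is objectwise contractible.

Call $b\in B(V)$ \emph{good} if the fibre of $f(V)$ over $b$ is contractible. We have just seen that the points of the basepoint component are good. Suppose that all images of $b$ in spaces $B(W)$ with $|W|>|V|$ are good. As $A$ and $B$ are $n$--polynomial, the fibre over $b$ is weakly equivalent to the fibre of $\tau_nf(V)$ over $\rho(b)$. By Lemma \ref{lem:cells}, $\rho(b)$ sends the disc of each cell to one of these images of $b$. So the tower of section \ref{sec:poly} has contractible fibres, and $b$ is good.

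Finally, let $b\in B(V)$ be arbitrary. Since $T_{n-1}B(V)$ is connected, $b$ reaches the basepoint component of $\tau_{n-1}^sB(V)$ for some $s$. Restriction along $S\gamma_1\subset S\gamma_n$ gives a natural map $\tau_{n-1}\to\tau_0$ compatible with $\rho$, and $\tau_0E(V)=E(\rr\oplus V)$. So $b$ reaches the basepoint component of $B(\rr^s\oplus V)$. Every isometry $V\to W$ with $|W|\geqslant|V|+s$ extends over $\rr^s\oplus V$, so all images of $b$ in these dimensions are good. By downward induction on the dimension, all images of $b$ are good, including $b$ itself.
\end{proof}

Together with Theorems \ref{thm:spectra} and \ref{thm:main}, this gives Weiss's classification.

\begin{corollary}
The full subcategory of $n$--homogeneous functors in the homotopy category of $\ecal_0$ is equivalent to the homotopy category of spectra with an $O(n)$--action.
\end{corollary}

\begin{remark}\label{rmk:zero}
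The main theorem of \cite{BO} is also stated for $n=0$, where it is a tautology. Both $L$ and $R$ are then the identity functor. The $0$--stable structure, read as the localisation at the maps $\lambda_{V,W}$, is $0\poly\ecal_0$. So is $0\homog\ecal_0$, because $\ind_0^0$ is the identity.
\end{remark}

\end{document}
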